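\documentclass{article}

\title{The Price of Positive Dependence in Two-Sided\\ False Discovery Rate Control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{natbib}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{times, booktabs}
\usepackage[margin=3.5cm]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{assumption}[lemma]{Assumption}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\E}{\mathrm{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\FDR}{\mathrm{FDR}}

\begin{document}
\maketitle

\begin{abstract}
This paper determines which rejection thresholds are compatible with False Discovery Rate control when hypotheses are two-sided and the signed test statistics are positively regression dependent (PRDS). The Benjamini-Hochberg procedure (BH) is not valid in this setting. The usual substitute, which runs BH at half the level in each direction, leaves half of the level unused in sparse problems with many discoveries. We characterize the thresholds that any valid procedure can reach in such problems, to first order in the level, by a single inequality. A new procedure, \emph{coupled BH}, reaches all of them and is valid in finite samples. It follows that the loss of a factor two can be moved between problems with different proportions of positive and negative effects, but cannot be avoided on average.
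\end{abstract}

\section{Introduction}

The procedure of \citet{BH1995}, known as BH, is the standard way to control the False Discovery Rate (FDR). Its use with dependent data rests on the theorem of \citet{BY2001} that it is valid under Positive Regression Dependency on a Subset (PRDS). That theorem covers one-sided tests based on positively dependent statistics, such as normal statistics with non-negative correlations. Most tests in practice are two-sided, however, and positive dependence does not survive taking absolute values. It was long believed that BH would be valid for two-sided normal tests regardless. \citet{Dobriban2026} disproved this, with an example in which all correlations are positive after a change of signs, and \citet{Lei2026} showed that for correlated normal statistics the FDR can exceed the nominal level $\alpha$ by an arbitrarily large factor.

This leaves the question of what can be achieved for two-sided tests under positive dependence. The methods of \citet{FithianLei2022} and \citet{SarkarZhang2025} need a model for the dependence. The corrections of \citet{BY2001} and \citet{Su2018} cost a factor that is logarithmic in the number of hypotheses or in $1/\alpha$. A cheaper device is to split the problem into two one-sided families \citep{BY2005, GuoRomano2015} and to run BH at level $\alpha/2$ in each. Following \citet{Ramdas2026}, we call this 2BH. In 2BH a discovery does not help any discovery of the opposite sign, and with independent statistics and many discoveries its FDR is at most about $\alpha/2$. \citet{Ramdas2026} recently improved 2BH uniformly, using the e-Closure principle of \citet{Xu2025}. That improvement draws on the proportion of false null hypotheses, and is not designed to gain when the proportion is small. To our knowledge, it has remained open whether the missing half of the level can be recovered, and what the best possible thresholds are.

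This paper answers both questions for sparse problems, to first order in $\alpha$. Suppose that among $m$ hypotheses there are $x$ clear positive and $y$ clear negative effects, and let $\pi = x/(x+y)$. Write the one-sided p-value thresholds for further positive and negative discoveries as
\[
\frac{\alpha x}{m}\, h_+(\pi) \quad\textrm{and}\quad \frac{\alpha y}{m}\, h_-(1-\pi).
\]
We call the functions $h_\pm$ \emph{profiles}. The profile of 2BH is the constant $1/2$, and that of two-sided BH is $1/(2\pi)$. Our main result says that a pair of continuous, positive, non-increasing profiles can be attained by procedures valid under PRDS if and only if
\begin{equation} \label{eq: intro}
\int_0^1 h_+(\pi \vee w)\,dw + \int_0^1 h_-\big((1-\pi) \vee w\big)\,dw \leq 1 \quad \textrm{for all $\pi \in [0,1]$.}
\end{equation}
Necessity is proved for all procedures, including randomized and non-monotone ones. Sufficiency is proved by an explicit method, \emph{coupled BH}, which lets the data decide how the level is shared between the two directions. Averaging \eqref{eq: intro} over $\pi$ shows that attainable thresholds use at most half of the level on average. It also shows that 2BH cannot be improved to first order, and that it is one of infinitely many procedures with this property. Table~\ref{tab: profiles} displays two alternatives to it.

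Section~\ref{sec: coupled} defines coupled BH and Section~\ref{sec: control} proves its FDR control. Section~\ref{sec: converse} gives the matching bound for arbitrary procedures. The two are combined into the characterization in Section~\ref{sec: attainable}, which is followed by examples in Section~\ref{sec: examples}. Section~\ref{sec: fixed} adds an optimality property of 2BH that holds at every fixed $\alpha$. The longer proofs are collected in Appendix~\ref{sec: proofs}.

\begin{table}[!ht]
\centering
\caption{Profiles $h(\pi)$, where $\pi$ is the share of the clear effects that has the same sign as the candidate discovery. Larger is more powerful. The last two profiles are defined in Section~\ref{sec: examples}.}
\label{tab: profiles}
\begin{tabular}{lccccccc}
\toprule
$\pi$ & 0.10 & 0.25 & 0.50 & 0.75 & 0.90 & 1 & Attainable \\
\midrule
Two-sided BH & 5.00 & 2.00 & 1.00 & 0.67 & 0.56 & 0.50 & no \\
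2BH & 0.50 & 0.50 & 0.50 & 0.50 & 0.50 & 0.50 & yes \\
Logarithmic & 1.40 & 0.94 & 0.60 & 0.39 & 0.30 & 0.25 & yes \\
Plateau & 0.77 & 0.77 & 0.77 & 0.20 & 0.20 & 0.20 & yes \\
\bottomrule
\end{tabular}
\end{table}

\section{Coupled BH} \label{sec: coupled}

We test hypotheses $H_i\colon \theta_i=0$ for $i \in [m] = \{1,\ldots,m\}$, and $N \subseteq [m]$ is the set of true ones. The data are a vector $U \in [0,1]^m$, where $U_i$ is the $i$th signed test statistic, transformed by its null distribution function. The one-sided p-values are $p_i^+ = 1-U_i$ and $p_i^- = U_i$. A set $D \subseteq [0,1]^m$ is increasing if $u \in D$ and $u' \geq u$ coordinatewise imply $u' \in D$. We say that $U$ is \emph{positively dependent on $U_i$} if the conditional distribution of $U$ given $U_i$ can be chosen such that
\begin{equation} \label{eq: PRDS}
\P(U \in D \mid U_i = u) \ \textrm{is non-decreasing in $u$ for all increasing Borel sets $D$.}
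\end{equation}

\begin{assumption}[PRDS of the signed statistics] \label{ass}
For every $i \in N$, $U_i$ is uniform on $[0,1]$ and $U$ is positively dependent on $U_i$.
\end{assumption}

Assumption~\ref{ass} holds for normal statistics with non-negative correlations, whatever the signs of the non-zero means \citep[Section 3.1]{BY2001}. A \emph{procedure} is a measurable, possibly randomized, map from $U$ to a rejected set $R \subseteq [m]$. Its false discovery proportion is $\FDP = |R \cap N|/|R|$, and $\FDR = \E(\FDP)$. Throughout, $0/0=0$. A procedure is \emph{valid at level $\alpha$} if $\FDR \leq \alpha$ for every $N$ and every distribution that satisfy Assumption~\ref{ass}.

Recall that BH at level $\lambda$ rejects the $r$ smallest p-values, where $r$ is the largest integer for which the $r$th smallest is at most $\lambda r/m$, and $r=0$ if there is none. If the null p-values are uniform and independent of each other and of the rest, its FDR is exactly $\lambda|N|/m$ \citep[Theorem 5.1]{BY2001}.

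A \emph{profile} is a continuous, non-increasing function $h\colon (0,1] \to (0,\infty)$. In this section and the next two, the factor $\alpha$ is absorbed in the profile. Coupled BH with profiles $h_+$ and $h_-$ has two steps. The \emph{pilot step} applies BH at level $h_+(1)$ to $p_1^+,\ldots,p_m^+$, and BH at level $h_-(1)$ to $p_1^-,\ldots,p_m^-$. Let $X$ and $Y$ be the resulting numbers of rejections, and let
\[
\Pi = \frac{X}{X+Y},
\]
with the exception that $\Pi=1/2$ if $X=Y=0$. The \emph{final step} rejects $R = R_+ \cup R_-$, where
\begin{equation} \label{def: R}
R_+ = \Big\{i\colon p_i^+ \leq \frac{X h_+(\Pi)}{m}\Big\}, \qquad
R_- = \Big\{i\colon p_i^- \leq \frac{Y h_-(1-\Pi)}{m}\Big\}.
\end{equation}
We set $R_+=\emptyset$ if $X=0$, and $R_-=\emptyset$ if $Y=0$.

Because profiles are non-increasing, the final step keeps all pilot rejections, and a pilot rejection in one direction never lowers the threshold in the other. The constant profiles $h_+=h_-=\alpha/2$ give 2BH. The whole procedure requires a single sort of the data.

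\section{FDR control} \label{sec: control}

The FDR of coupled BH is governed by the \emph{cost} of a profile $h$, defined for $\pi \in [0,1]$ as
\begin{equation} \label{def: C}
C(\pi) = \int_0^1 h(\pi \vee w)\,dw.
\end{equation}
The cost is non-increasing, with $C(1)=h(1)$, and it is continuous as a map to $(0,\infty]$. We write $C_\pm$ for the costs of $h_\pm$, and
\begin{equation} \label{def: M}
M = \sup_{0 \leq \pi \leq 1} \big\{C_+(\pi) + C_-(1-\pi)\big\}.
\end{equation}
Both the upper and the lower bound will use the representation
\begin{equation} \label{def: psi}
C(\pi) = \int_0^\infty \psi(u,\pi)\,du, \qquad \textrm{where}\quad \psi(u,\pi) = \int_0^1 1\{u \leq h(\pi \vee w)\}\,dw.
\end{equation}

If $M<1/2$, then both pilot levels are below $1/2$, so the two pilot sets are disjoint. Since also $wh_\pm(w) \leq C_\pm(w) \leq M$, we get
\begin{equation} \label{eq: basic}
X+Y \leq |R| \leq m, \qquad \textrm{and both thresholds in \eqref{def: R} are at most $M$.}
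\end{equation}

The usual proof of FDR control under PRDS \citep{BY2001, BlanchardRoquain2008} needs a threshold that is monotone in the data. Ours is not: as a null statistic grows, $X$ tends to rise and $Y$ tends to fall. Lemma~\ref{lem: path} bounds what one null hypothesis can contribute to the FDR along such a movement. Its proof extends the harmonic-sum argument of \citet{BY2001}.

\begin{lemma} \label{lem: path}
Let $h$ be a profile, $\pi \in [0,1]$, $0=t_0<\ldots<t_L$ and $\Lambda \subseteq [L]$. For $l \in \Lambda$, let $x_l \geq 1$ and $y_l \geq 0$, and write $\pi_l = x_l/(x_l+y_l)$. Suppose that $x_l$ is non-increasing in $l$, that $\pi_l \geq \pi$, and that $t_l \leq x_l h(\pi_l)/m$. Then
\[
\sum_{l \in \Lambda} \frac{t_l - t_{l-1}}{x_l+y_l} \leq \frac{C(\pi)}m.
\]
\end{lemma}

The bound depends only on the share $\pi$ at which the movement starts. For a null hypothesis that is the share before its statistic becomes extreme, as the next lemma makes precise.

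\begin{lemma} \label{lem: single}
Let $M<1/2$. Suppose that $\P(p_i^+ \leq t) \leq t$ for all $t \geq 0$, and that $U$ is positively dependent on $U_i$. Then
\[
\E\bigg(\frac{1\{i \in R_+\}}{X+Y}\bigg) \leq \frac1m\, \E\big(C_+(\Pi) \mid p_i^+ > M\big).
\]
\end{lemma}

The conditioning event has probability at least $1-M$. The two directions are therefore charged for almost the same distribution of $\Pi$, and only the sum of their costs has to be bounded.

\begin{theorem} \label{thm: control}
Let $M<1/2$ and $\lambda = h_+(1)+h_-(1)$. Under Assumption~\ref{ass}, coupled BH satisfies
\[
\FDR \leq \frac{|N|}m \Big(\lambda + \frac{M-\lambda}{1-M}\Big) \leq \frac{|N|}{m}\frac{M}{1-M}.
\]
In particular, it is valid at level $\alpha \in (0,1)$, for every $m$, if $M \leq \alpha/(1+\alpha)$.
\end{theorem}

\begin{proof}
Define
\[
b_+ = h_+(1) + \frac{\E\{C_+(\Pi) - h_+(1)\}}{1-M}, \qquad
b_- = h_-(1) + \frac{\E\{C_-(1-\Pi) - h_-(1)\}}{1-M}.
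\]
Let $i \in N$. Since $C_+ \geq h_+(1)$ and $\P(p_i^+>M) \geq 1-M$, Lemma~\ref{lem: single} and \eqref{eq: basic} give $\E(1\{i \in R_+\}/|R|) \leq b_+/m$. The vector $1-U$ also satisfies Assumption~\ref{ass}, so in the same way $\E(1\{i \in R_-\}/|R|) \leq b_-/m$. By \eqref{def: M} we have $b_+ + b_- \leq \lambda + (M-\lambda)/(1-M)$. Now sum over $i \in N$.
\end{proof}

\begin{remark}
The same proof covers sign errors. Declare $\theta_i>0$ for $i \in R_+$ and $\theta_i<0$ for $i \in R_-$. Suppose that $U$ is positively dependent on every coordinate, that $p_i^+$ is a valid p-value whenever $\theta_i \leq 0$, and that $p_i^-$ is a valid p-value whenever $\theta_i \geq 0$. Then the expected proportion of false declarations is at most $b_+ + b_- \leq M/(1-M)$.
\end{remark}

\section{A bound for all procedures} \label{sec: converse}

An arbitrary procedure need not have thresholds, so we measure it by its power in a benchmark problem. The benchmark has independent null statistics. It asks how much power is lost under independence by insisting on validity under PRDS.

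Take a vector of length $m$ with $x$ entries equal to 1, $y$ entries equal to 0, $v$ entries equal to $1-t$, and all other entries independent and uniform. Let $U$ be a uniformly random permutation of this vector. The first $x+y$ entries represent clear effects, and the next $v$ represent weak positive effects with p-value $t$. Let $\mathrm{Pow}^+_m(x,y,v,t)$ be the expected fraction of the weak effects that is rejected. Define $\mathrm{Pow}^-_m(x,y,v,t)$ in the same way, with $1-U$ as the data. In both cases, the first argument counts the clear effects that have the same sign as the weak ones.

For a sequence of procedures, one for each $m$, and a profile $h$, let
\begin{equation} \label{def: beta}
\beta^\pm(x,y,v;h) = \liminf_{m \to \infty}\ \inf\Big\{\mathrm{Pow}^\pm_m(x,y,v,t)\colon 0 < t \leq \frac xm\, h\Big(\frac{x}{x+y}\Big)\Big\}.
\end{equation}
This is the power, in sparse problems, against weak effects that pass the threshold of the profile. Theorem~\ref{thm: converse} says that such power has to be paid for at the cost \eqref{def: C}, whatever the procedure.

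\begin{theorem} \label{thm: converse}
Consider any sequence of procedures valid at level $\alpha$, any profiles $h_\pm$, and any integers $x,y,v \geq 1$. Let $\pi = x/(x+y)$, $s = x \wedge y$, $\mu = xh_+(\pi) + yh_-(1-\pi)$, and
\[
\beta = \min_{0 \leq j \leq y} \beta^+(x,j,v;h_+) \ \wedge\ \min_{0 \leq j \leq x} \beta^-(y,j,v;h_-).
\]
If $\mu \leq v$, then
\begin{equation} \label{eq: converse}
\alpha \geq \Big(1 - \frac\mu v\Big)\Big(\beta - \frac\mu s\Big)\frac{s}{s+v+1}\, \big\{C_+(\pi) + C_-(1-\pi)\big\}.
\end{equation}
\end{theorem}

The proof constructs a distribution in which the null statistics form independent blocks of size $v$. Occasionally a block moves into a tail as a whole. When it does, clear effects of the opposite sign disappear one by one, until just enough of them are left for the block to pass the threshold. This respects Assumption~\ref{ass}, since all statistics move in the same direction. The other entries are arranged so that the data cannot be told apart from the benchmark, with the block in the role of the weak effects. The idea of letting false hypotheses react to the most extreme null p-value appears in the worst-case examples for BH of \citet{Su2018} and \citet{LyuWang2026}. Here the reaction must be monotone and must defeat every procedure.

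The first three factors in \eqref{eq: converse} are close to 1 when $\beta$ is close to 1 and $\mu \ll v \ll s$. With $\beta=1$, $v = \lceil\sqrt{\mu s}\rceil$ and $s\to\infty$ at fixed $\pi$, their product tends to $(1-\sqrt{\mu/s})^2$. For profiles proportional to $\alpha$ this is $1-O(\sqrt\alpha)$.

\section{Attainable profiles} \label{sec: attainable}

We now scale the profiles by $\alpha$, as in the introduction, and combine the two bounds. The following definition demands little of a procedure. It only needs to have power when there are many discoveries, and only against effects that pass the threshold by a fixed margin.

\begin{definition} \label{def: attainable}
A pair of profiles $(h_+,h_-)$ is \emph{attainable} if for every $\alpha\in(0,1)$ there is a sequence of procedures, valid at level $\alpha$, whose powers $\beta_\alpha^\pm$ from \eqref{def: beta} satisfy, for both signs and every $\delta \in (0,1)$,
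\[
\lim_{\alpha \to 0}\ \liminf_{x \to \infty}\ \min_{0 \leq y \leq x/\delta}\ \min_{\delta x \leq v \leq x}\ \beta_\alpha^\pm\big(x,y,v;(1-\delta)\alpha h_\pm\big) = 1.
\]
\end{definition}

\begin{theorem} \label{thm: main}
A pair of profiles is attainable if and only if
\begin{equation} \label{eq: main}
C_+(\pi) + C_-(1-\pi) \leq 1 \quad \textrm{for all $\pi \in [0,1]$.}
\end{equation}
In that case it is attained by coupled BH with profiles $\alpha h_\pm/(1+\alpha)$.
\end{theorem}

To interpret the theorem, consider
\[
\ell(\pi) = \pi h_+(\pi) + (1-\pi)h_-(1-\pi).
\]
With $x$ positive and $y$ negative clear effects, the expected number of null statistics beyond the thresholds $\alpha x h_+(\pi)/m$ and $\alpha y h_-(1-\pi)/m$ tends to $\alpha(x+y)\ell(\pi)$ as $m \to \infty$. So $\ell(\pi)$ is the fraction of the level that the thresholds use. Two-sided BH has $\ell=1$ for all $\pi$, and 2BH has $\ell=1/2$. The first corollary says that this factor two is the exact price of positive dependence.

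\begin{corollary} \label{cor: half}
Every attainable pair satisfies
\[
\int_0^1 \ell(\pi)\,d\pi \leq \frac12,
\]
with equality if and only if \eqref{eq: main} is an equality for all $\pi$. In case of equality, no other attainable pair is pointwise at least as large.
\end{corollary}

\begin{proof}
We have $\int_0^1 C(\pi)\,d\pi = \int_0^1\!\int_0^1 h(\pi \vee w)\,dw\,d\pi = 2\int_0^1 wh(w)\,dw$. The integral of the left-hand side of \eqref{eq: main} is therefore $2\int_0^1\ell(\pi)\,d\pi$. The condition for equality follows by continuity. A different pair that is pointwise at least as large has a strictly larger integral.
\end{proof}

The second corollary describes what must be given up when all effects have the same sign, in order to gain elsewhere.

\begin{corollary} \label{cor: tradeoff}
Let $(h_+,h_-)$ be attainable. Then
\[
\int_0^1 h_+(w)\,dw + h_-(1) \leq 1,
\]
and the same holds with the signs exchanged. In particular, $h_+(1)+h_-(1) \leq 1$, with equality only if both profiles are constant. If $h_+=h_-=h$, then also
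\begin{equation} \label{eq: tradeoff}
h(1/2) + h(1) \leq 1.
\end{equation}
\end{corollary}

\begin{proof}
Take $\pi=0$ and $\pi=1$ in \eqref{eq: main}, and note that $\int_0^1 h(w)\,dw \geq h(1)$, with equality only for constant $h$. For \eqref{eq: tradeoff}, take $\pi=1/2$ and use $2C(1/2) \geq h(1/2)+h(1)$.
\end{proof}

Thus, to first order, a procedure that matches 2BH whenever all effects have the same sign cannot attain a larger profile anywhere. Moreover, no positive multiple of the profile $1/(2\pi)$ of two-sided BH is attainable, since that profile is not integrable.

\section{Examples} \label{sec: examples}

Many pairs satisfy \eqref{eq: main} with equality. Choose any continuously differentiable, non-increasing function $C_+\colon [0,1] \to (0,1)$, let $C_-(\pi) = 1 - C_+(1-\pi)$, and set
\[
h_\pm(\pi) = C_\pm(1) - \int_\pi^1 \frac{C_\pm'(w)}{w}\,dw.
\]
These are profiles. Their costs are $C_\pm$, because the cost $\pi h(\pi) + \int_\pi^1 h(w)\,dw$ has derivative $\pi h'(\pi)$ and equals $h(1)$ at $\pi=1$. By Corollary~\ref{cor: half}, none of these pairs can be improved.

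A linear cost gives the \emph{logarithmic} profiles
\[
h_\pm(\pi) = \frac{1-\kappa}2 + \kappa \log\frac1\pi, \qquad C_\pm(\pi) = \frac12 + \kappa\Big(\frac12 - \pi\Big), \qquad 0 \leq \kappa < 1.
\]
The choice $\kappa=0$ is 2BH, and Table~\ref{tab: profiles} shows $\kappa=1/2$. For $\kappa>0$ the profile exceeds that of 2BH exactly when $\pi < e^{-1/2} \approx 0.607$. It is therefore larger in both directions when between 40\% and 60\% of the clear effects are positive. The cost of one direction can be as high as $(1+\kappa)/2$, so these profiles rely on the sharing of the level in Theorem~\ref{thm: control}. Note that the direction with \emph{fewer} discoveries receives the larger share.

A researcher who expects balanced signs can gain more with a \emph{plateau} profile. For $a>b>0$ and $0<\eta<1/2$, let $h=a$ on $(0,1/2]$ and $h=b$ on $[1/2+\eta,1]$, and interpolate linearly in between. Then
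\[
M \leq 2C(0) = a+b+\eta(a-b).
\]
Letting $\eta \to 0$ shows that \eqref{eq: tradeoff} is sharp. In particular, the threshold of two-sided BH at $\pi=1/2$ can be approached arbitrarily closely. Table~\ref{tab: profiles} uses $a=0.77$, $b=0.2$ and $\eta=0.05$. At $\alpha=0.05$ and $X=Y=100$, this coupled BH has threshold $3.67/m$ in each direction, including the factor $1/(1+\alpha)$. With 100 discoveries in each direction, 2BH has threshold $2.5/m$.

\section{Fixed levels} \label{sec: fixed}

Theorem~\ref{thm: main} leaves room for improvements of 2BH whose relative size vanishes with $\alpha$. For improvements that raise a threshold in the presence of given numbers of clear effects, we can exclude these as well. With $x$ clear positive effects, 2BH is guaranteed to reject any further hypothesis with $p_i^+ \leq \alpha(x+1)/(2m)$. No number of clear negative effects allows this constant to be increased.

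\begin{theorem} \label{thm: fixed}
Fix $\alpha \in (0,1)$, integers $x,y \geq 0$ and $c > \alpha(x+1)/2$. For all sufficiently large $m$, no procedure valid at level $\alpha$ has both of the following properties.
\begin{enumerate}
\item It always rejects all hypotheses that 2BH rejects at level $\alpha$.
\item Whenever $U$ has exactly $x$ entries equal to 1 and exactly $y$ entries equal to 0, it rejects all hypotheses with $p_i^+ \leq c/m$.
\end{enumerate}
\end{theorem}

The proof exhibits a distribution under which 2BH exhausts its level as $m \to \infty$, while the configuration in the second property has a probability that does not vanish. There is no conflict with the uniform improvement of \citet{Ramdas2026}, because the proportion of false hypotheses tends to zero here.

\section{Discussion}

For one-sided tests, the thresholds of BH can be kept when independence is relaxed to PRDS. For two-sided tests, we have shown that the same relaxation costs half of the level, on average over the balance of signs. Inequality \eqref{eq: main} describes all the ways in which this loss can be distributed, and coupled BH realizes each of them. Without prior information on the signs there is a good case for 2BH, since by Corollary~\ref{cor: tradeoff} it has the only attainable pair of profiles that is nowhere below $1/2$. A non-constant profile is of interest if the signs are expected to be balanced, or if discoveries against the prevailing direction are the more valuable ones. The comparison in Table~\ref{tab: profiles} presumes clear effects, however. If most effects are weak, the lower pilot level of such a profile reduces $X$ and $Y$, which can cancel the gain.

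The results have three limitations. First, the characterization is to first order in $\alpha$. Theorems~\ref{thm: control}, \ref{thm: converse} and \ref{thm: fixed} hold at fixed levels, but the first two differ by a factor $1+O(\sqrt\alpha)$ at each $\pi \in (0,1)$, which is not negligible at $\alpha=0.05$. Second, the lower bounds concern sparse problems. When a substantial proportion of the hypotheses is false, more is possible. Since the proof of Theorem~\ref{thm: control} bounds the contribution of each null hypothesis separately, the anchoring construction of \citet{Ramdas2026} can be applied to coupled BH for this purpose. Third, the distributions in our lower bounds are not normal. A procedure that only needs to be valid for normal statistics may do better, but it must then use more about them than positive regression dependence.

\appendix

\section{Deferred proofs} \label{sec: proofs}

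\begin{proof}[Proof of Lemma~\ref{lem: path}]
For $l \in \Lambda$ let $I_l = (mt_{l-1}/x_l,\ mt_l/x_l]$. These intervals are disjoint, since $l<l'$ implies $t_l \leq t_{l'-1}$ and $x_l \geq x_{l'}$. If $u \in I_l$, then $u \leq h(\pi_l)$. Since $\pi_l \geq \pi$, this gives $u \leq h(\pi \vee w)$ for all $w \leq \pi_l$, so $\psi(u,\pi) \geq \pi_l$. Writing $|I_l|$ for the length of $I_l$, we get from \eqref{def: psi}
\[
\sum_{l \in \Lambda} \frac{t_l-t_{l-1}}{x_l+y_l} = \frac1m \sum_{l \in \Lambda} \pi_l |I_l| \leq \frac1m \int_0^\infty \psi(u,\pi)\,du = \frac{C(\pi)}m. \qedhere
\]
\end{proof}

The next proof uses the finite case of the theorem of \citet{Strassen1965}: if two distributions $P$ and $Q$ on a finite partially ordered set satisfy $P(D) \geq Q(D)$ for every increasing set $D$, then there are random elements $Z \sim P$ and $Z' \sim Q$ with $Z \geq Z'$.

\begin{proof}[Proof of Lemma~\ref{lem: single}]
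Write $p=p_i^+$ and $h=h_+$. The threshold $Xh(\Pi)/m$ has finitely many possible values, all at most $M$ by \eqref{eq: basic}. Choose $0=t_0<\ldots<t_L=M<t_{L+1}=1$ to include all of them. Let $q_l = \P(t_{l-1}<p \leq t_l)$, and call $l$ \emph{occupied} if $q_l>0$. Note that $\P(p=0)=0$ and that $L+1$ is occupied.

The pair $(X,-Y)$ is a coordinatewise non-decreasing function of $U$. Its distribution given $t_{l-1}<p \leq t_l$ is a mixture of its distributions given $U_i=u$, over $u \in [1-t_l,1-t_{l-1})$. By \eqref{eq: PRDS}, these mixtures are stochastically non-increasing in $l$. Apply Strassen's theorem to successive occupied indices and join the couplings into a Markov chain. This gives pairs $(X_l,Y_l)$, for occupied $l$, that have these conditional distributions, with $X_l$ non-increasing and $Y_l$ non-decreasing in $l$. Let $\Pi_l$ be the corresponding shares. If $X_l>0$, then $\Pi_l \geq \Pi_{L+1}$. This includes the case $X_{L+1}=Y_{L+1}=0$, in which $Y_l=0$ and $\Pi_l=1$.

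For $l \in [L]$, let $w_l = 1/(X_l+Y_l)$ if $l$ is occupied, $X_l>0$ and $t_l \leq X_lh(\Pi_l)/m$. Otherwise let $w_l=0$. When $t_{l-1}<p\leq t_l$, the value $p$ passes the threshold if and only if $t_l$ does. Therefore,
\begin{equation} \label{eq: coupled}
\E\bigg(\frac{1\{i \in R_+\}}{X+Y}\bigg) = \E\bigg(\sum_{l=1}^L q_lw_l\bigg).
\end{equation}
Let $\bar w_l = \max_{l \leq j \leq L} w_j$ and $\bar w_{L+1}=0$. Since $\bar w_l$ is non-increasing and $q_1+\ldots+q_l \leq t_l$, summation by parts gives
\[
\sum_{l=1}^L q_lw_l \leq \sum_{l=1}^L q_l\bar w_l \leq \sum_{l=1}^L t_l(\bar w_l - \bar w_{l+1}) = \sum_{l=1}^L (t_l-t_{l-1})\bar w_l.
\]
Let $\Lambda = \{l\colon \bar w_l>0\}$, and for $l \in \Lambda$ let $j(l)$ be the smallest $j \geq l$ with $w_j=\bar w_l$. Then $j(l)$ is non-decreasing in $l$, and $t_l \leq t_{j(l)}$. The pairs $(X_{j(l)},Y_{j(l)})$ therefore satisfy the conditions of Lemma~\ref{lem: path} with $\pi=\Pi_{L+1}$, and the last sum is at most $C_+(\Pi_{L+1})/m$. Substitute this into \eqref{eq: coupled}, and note that $\Pi_{L+1}$ has the distribution of $\Pi$ given $p>M$.
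\end{proof}

In the two lower bounds we apply the procedure to a uniformly random permutation of a vector that satisfies Assumption~\ref{ass}. Every fixed permutation preserves the assumption, so a valid procedure still has $\E(\FDP) \leq \alpha$. The following helper lemma shows that a procedure cannot lower its FDP by guessing at false hypotheses that are hidden among true ones.

\begin{lemma} \label{lem: hidden}
Let $\mathcal G$ be a $\sigma$-field, and let $A$, $D$, $Z$ be a $\mathcal G$-measurable partition of $[m]$ with $D \subseteq N$. Suppose that the entries of $U$ in $A \cup D$ are $\mathcal G$-measurable and that those in $Z$ are exchangeable given $\mathcal G$. Apply any procedure to an independent, uniformly random permutation of $U$, and let $d$ be the number of entries from $D$ that it rejects. Then, with $\eta = |Z \setminus N|/|Z|$,
\[
\E(\FDP \mid \mathcal G) \geq (1-\eta)\, \E\Big(\frac{d}{|A|+d} \Bigm| \mathcal G\Big).
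\]
\end{lemma}

\begin{proof}
Condition further on the permuted vector, on the position of each entry from $A \cup D$, and on the randomization of the procedure. This fixes the rejected positions, and hence $d$ and the number $z$ of rejected entries from $Z$. By exchangeability, the entries from $Z$ are still assigned to the remaining positions uniformly at random. The conditional expectation of the FDP is therefore at least
\[
\frac{d+(1-\eta)z}{|A|+d+z} \geq (1-\eta)\frac{d+z}{|A|+d+z} \geq (1-\eta)\frac{d}{|A|+d}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: converse}]
We may assume that $\beta>\mu/s$. All limits are for $m \to \infty$, with $x$, $y$ and $v$ fixed.

\emph{The distribution.} Define
\[
t_+(j) = \frac xm\, h_+\Big(\frac x{x+j}\Big), \quad 0 \leq j \leq y; \qquad
t_-(j) = \frac ym\, h_-\Big(\frac y{y+j}\Big), \quad 0 \leq j \leq x.
\]
Both are non-decreasing in $j$. Let $\tau_+=t_+(y)$ and $\tau_-=t_-(x)$, so that $\tau_++\tau_-=\mu/m$. Call $(\tau_-,1-\tau_+)$ the \emph{center} of $[0,1]$, and its complement the \emph{tails}. Let $\xi_1,\ldots,\xi_m$ be uniform on the center. Let $B = \lfloor (m-\sqrt m)/v \rfloor$ and $k = m-x-y-Bv$, so that $k \sim \sqrt m$ and $Bv/m \to 1$. Let $W_1,\ldots,W_B$ be uniform on $[0,1]$. All $\xi_i$ and $W_b$ are independent. For $t \in [0,1]$, let $J_+(t)$ be the smallest $j$ with $t \leq t_+(j)$, or $y$ if there is none. Let $J_-(t)$ be the smallest $j$ with $t \leq t_-(j)$, or $x$ if there is none. Both functions are non-decreasing. The entries of $U$ are of four kinds.
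\begin{enumerate}
\item There are $B$ blocks of $v$ true hypotheses. For $i$ in block $b$, let $U_i=W_b$ if $W_b$ is in the tails, and $U_i=\xi_i$ otherwise.
\item There are $y$ false hypotheses, of which the first $J_+(1-\max_b W_b)$ have $U_i=0$. The others have $U_i=\xi_i$.
\item There are $x$ false hypotheses, of which the first $J_-(\min_b W_b)$ have $U_i=1$. The others have $U_i=\xi_i$.
\item There are $k$ further false hypotheses. Independently of everything else, each is uniform on the tails with probability $\mu/k$, and has $U_i=\xi_i$ otherwise. Let $K$ be the number of these in the tails, so that $\E(K)=\mu$.
\end{enumerate}

\emph{Assumption~\ref{ass} holds.} Let $i$ be in block $b$. Clearly $U_i$ is uniform. The vector $U$ is a function of $U_i$ and of the variables other than $W_b$ and $\xi_i$, which are independent of $U_i$. Indeed, $W_b=U_i$ if $U_i$ is in the tails, and the value of $W_b$ is irrelevant to $J_\pm$ if it is in the center. It suffices to check that this function is non-decreasing in $U_i$. As $U_i$ runs through the lower tail, the center and the upper tail, another entry $i'$ of block $b$ equals $U_i$, $\xi_{i'}$ and $U_i$, in that order. Entries of the second kind can only change from 0 to a value in the center. Entries of the third kind can only change from a value in the center to 1. No other entry changes.

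\emph{Comparison with the benchmark.} Fix $b$ and $0<t\leq\tau_+$, and write $j=J_+(t)$. Condition on $W_b=1-t$ and on all other $W_{b'}$ being in the center. Then $U$ has $x$ entries equal to 1, $j$ entries equal to 0, and $v$ entries equal to $1-t$. Of the other $n=m-x-j-v$ entries, $K \sim \mathrm{Bin}(k,\mu/k)$ are independent and uniform on the tails, and the rest are independent and uniform on the center. The benchmark with parameters $(x,j,v,t)$ has the same description, except that the number in the tails is $\mathrm{Bin}(n,\mu/m)$. Both binomial distributions converge in total variation to the Poisson distribution with mean $\mu$. Since $j$ takes finitely many values, the total variation distance between the permuted $U$ and the benchmark tends to zero uniformly in $t$. By \eqref{def: beta}, the number $d$ of rejections in block $b$ therefore has conditional expectation at least $v\{\beta-o(1)\}$, uniformly in $t$.

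Apply Lemma~\ref{lem: hidden} on this event. Take $D$ to be block $b$, $Z$ the entries in the center, and $A$ the other $x+j+K$ entries. Take $\mathcal G$ to be generated by $W_1,\ldots,W_B$ and by the indices and values of the entries of the fourth kind that are in the tails. We have $\eta \leq (x+y+k)/\{(B-1)v\} \to 0$. Since $d \leq v$,
\[
\frac{d}{x+j+K+d} \geq \frac{d}{x+j+v}\Big(1-\frac{K}{x+j+v}\Big) \geq \frac{d - vK/s}{x+j+v}.
\]
The conditional expectation of the FDP is thus at least
\begin{equation} \label{eq: conditional}
\frac{v\{\beta-\mu/s-o(1)\}}{x+J_+(t)+v},
\end{equation}
again uniformly in $t$.

\emph{Integration over $t$.} Let $\psi$ be defined by \eqref{def: psi} for $h_+$, and let $u=mt/x$. We claim that $(x+j-1)\psi(u,\pi) \leq x$. For $j=0$ this follows from $\psi \leq 1$. For $j \geq 1$ we have $t>t_+(j-1)$, so $u>h_+(\pi \vee w)$ for all $w \geq x/(x+j-1)$, which proves the claim. Hence $(x+j+v)\psi(u,\pi) \leq x+v+1$. Since $\psi(u,\pi)=0$ for $u>h_+(\pi)=m\tau_+/x$, we obtain
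\begin{equation} \label{eq: integral}
\int_0^{\tau_+} \frac{dt}{x+J_+(t)+v} \geq \frac{x}{m(x+v+1)} \int_0^\infty \psi(u,\pi)\,du \geq \frac{s}{s+v+1}\frac{C_+(\pi)}m.
\end{equation}
The probability that all $W_{b'}$ with $b' \neq b$ are in the center is $(1-\mu/m)^{B-1} \geq 1-\mu/v$. The events for different $b$ are disjoint. By \eqref{eq: conditional} and \eqref{eq: integral}, their total contribution to $\E(\FDP)$ is at least
\[
\frac{Bv}m \Big(1-\frac\mu v\Big)\Big(\beta-\frac\mu s - o(1)\Big)\frac{s}{s+v+1}\,C_+(\pi).
\]
The events that one $W_b$ is in the lower tail and all others are in the center are disjoint from these. By symmetry, they contribute at least the same amount with $C_-(1-\pi)$ in place of $C_+(\pi)$. Add the two contributions, use $\E(\FDP) \leq \alpha$, and let $m \to \infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Suppose that the pair is attainable. Fix a rational $\pi \in (0,1)$ and $\gamma \in (0,1)$. Let $\sigma = \pi \wedge (1-\pi)$ and $\delta=\gamma\sigma$. For $r$ such that $\pi r$ is an integer, take $x=\pi r$, $y=(1-\pi)r$ and $v=\lceil \delta r\rceil$. Then $s=\sigma r$, $\delta r \leq v \leq s$ and $r \leq s/\delta$. All powers that enter $\beta$ in Theorem~\ref{thm: converse}, for the profiles $(1-\delta)\alpha h_\pm$, are therefore among those in Definition~\ref{def: attainable}. It follows that $\beta_\alpha = \liminf_{r \to\infty}\beta$ tends to 1 as $\alpha \to 0$. We have $\mu \leq \alpha r\ell(\pi)$, which is at most $v$ for small $\alpha$. Dividing \eqref{eq: converse} by $\alpha$ and letting $r \to \infty$ gives, for small $\alpha$,
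\[
1 \geq \Big(1-\frac{\alpha\ell(\pi)}\delta\Big)\Big(\beta_\alpha - \frac{\alpha\ell(\pi)}\sigma\Big)\frac{1-\delta}{1+\gamma}\,\big\{C_+(\pi)+C_-(1-\pi)\big\}.
\]
Let first $\alpha \to 0$ and then $\gamma \to 0$. This proves \eqref{eq: main} for rational $\pi \in (0,1)$, and by continuity for all $\pi \in [0,1]$.

Conversely, suppose that \eqref{eq: main} holds, and let $\alpha'=\alpha/(1+\alpha)$. Coupled BH with profiles $\alpha'h_\pm$ is valid at level $\alpha$ by Theorem~\ref{thm: control}. By symmetry, it suffices to bound its power for the positive sign. Fix $\delta$, consider the benchmark with $x \geq 1$ and $y \leq x/\delta$, and let $\pi=x/(x+y) \geq \delta/2$. We have $X \geq x$ and $Y \geq y$. Let $V$ be the number of uniform entries rejected by the positive pilot. The FDR of that pilot is $\E(V/X) \leq \alpha'h_+(1) \leq \alpha$, so $V/X \leq \sqrt\alpha$ with probability at least $1-\sqrt\alpha$. We work on this event.

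The weak effects have equal p-values, so the positive pilot rejects all of them or none. In the first case they are in $R$. In the second case $X=x+V$, so $X \leq x/(1-\sqrt\alpha)$ and $\Pi \leq \pi/(1-\sqrt\alpha)$. The threshold of $R_+$ is then at least
\[
\frac{\alpha x}{(1+\alpha)m}\, h_+\Big(1 \wedge \frac{\pi}{1-\sqrt\alpha}\Big).
\]
On $[\delta/2,1]$ the function $h_+$ is uniformly continuous and bounded away from zero. The threshold is therefore at least $(1-\delta)\alpha xh_+(\pi)/m$ as soon as $\alpha$ is below a bound that depends only on $\delta$ and $h_+$. For such $\alpha$, the powers in Definition~\ref{def: attainable} are all at least $1-\sqrt\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: fixed}]
Let there be $n=m-x-y$ true hypotheses, with $U_i=(S+W_i)/2$, where $S$ is uniform on $\{0,1\}$, the $W_i$ are uniform on $[0,1]$, and all are independent. Let $Q_i=2p_i^+$ if $S=1$ and $Q_i=2p_i^-$ if $S=0$. Given $S$, the $Q_i$ are independent and uniform. For an integer $z\geq 0$, let $V_z$ be the largest $j$ for which the $j$th smallest $Q_i$ is at most $\alpha(z+j)/m$, and $V_z=0$ if there is none. The exact FDR of BH under independence, with $z$ false hypotheses at p-value 0 and the others at 1, gives
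\begin{equation} \label{eq: exact}
\E\Big(\frac{V_z}{z+V_z} \Bigm| S\Big) = \frac{n\alpha}m \qquad \textrm{for $z \in \{x,y\}$.}
\end{equation}

There are $x$ false hypotheses that have $U_i=1$ if $S=1$, and are independent and uniform on $(\alpha/2,1/2)$ if $S=0$. The other $y$ false hypotheses are independent and uniform on $(1/2,1-\alpha/2)$ if $S=1$ and $V_x>0$, and have $U_i=0$ otherwise. Assumption~\ref{ass} holds. Indeed, for $i \in N$ we have $S=1\{U_i>1/2\}$ almost surely. With all other independent variables fixed, both $S$ and $1\{S=1, V_x>0\}$ are non-decreasing in $U_i$, and hence so is every entry of $U$.

Take a procedure with the two stated properties, and apply it to a random permutation of $U$. If $S=0$, then 2BH rejects $V_y$ true hypotheses with $U_i \leq \alpha/2$. We use Lemma~\ref{lem: hidden}, with $A$ the $y$ entries equal to 0, $Z$ the entries in $(\alpha/2,1/2)$, and $D$ the rest. If $S=1$ and $V_x>0$, then 2BH rejects $V_x$ true hypotheses with $U_i \geq 1-\alpha/2$. We use the lemma with $A$ the $x$ entries equal to 1, $Z$ the entries in $(1/2,1-\alpha/2)$, and $D$ the rest. In both cases $\mathcal G$ is generated by $S$ and by the indices and values of the $Q_i$ that are at most $\alpha$. The set $Z$ contains at most $x+y$ false hypotheses, and all true hypotheses with $Q_i>\alpha$, so $\eta \to 0$ in probability. By the first property and \eqref{eq: exact}, the two cases together contribute at least $\alpha-o(1)$ to $\E(\FDP)$.

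Let $F$ be the event that $S=1$, $V_x=0$ and $\min_i Q_i \leq 2c/m$. It is disjoint from the two cases above. On $F$ the data almost surely have exactly $x$ entries equal to 1 and $y$ entries equal to 0. By the second property a true hypothesis is rejected, so $\FDP \geq 1/(1+x+y)$. It remains to show that $\P(F)$ is bounded away from zero.

Let $a=\alpha(x+1)$ and $c' = (2c) \wedge (a+\alpha) > a$. For $i \in N$, let $F_i$ be the event that $S=1$, that $a/m<Q_i \leq c'/m$, and that for every $j$ the $j$th smallest of the other $n-1$ values exceeds $(a+\alpha j)/m$. On $F_i$ the value $Q_i$ is the unique minimum and $V_x=0$. The $F_i$ are therefore disjoint subsets of $F$. Given that the other values all exceed $a/m$, they are independent and uniform on $(a/m,1)$. For $n-1$ independent uniform variables on $[0,1]$ and $g \in [0,1]$, the probability that the $j$th smallest exceeds $gj/(n-1)$ for all $j$ is $1-g$ \citep{Simes1986}. Hence
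\[
\P(F) \geq \frac n2\, \frac{c'-a}m \Big(1-\frac am\Big)^{n-1}\Big(1-\frac{\alpha(n-1)}{m-a}\Big) \to \frac{(c'-a)e^{-a}(1-\alpha)}2 > 0.
\]
None of the error terms depends on the procedure. So $\E(\FDP)>\alpha$ for all sufficiently large $m$.
\end{proof}

\end{document}
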